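\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm]{geometry}

\title{Exact Lagrangian cobordism, pseudo-isotopy and fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\tM}{\widetilde M}
\newcommand{\tw}{\widetilde\omega}
\newcommand{\oW}{\overline W}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

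\begin{abstract}
We give a short proof of Su\'arez's theorem that an exact spin Lagrangian cobordism of dimension greater than five, whose ends include by isomorphisms on fundamental groups, is diffeomorphic to a product. The invariance of the Whitehead torsion of the Floer complex is reduced, by fragmentation, to one matrix identity. No generic one-parameter family and no degenerate intersection is analysed, and the Maslov class is arbitrary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M,\omega=d\lambda)$ is an exact symplectic manifold which is tame in the sense of \cite{ALP}. We write $\tM=\R^2\times M$ and $\tw=dx\wedge dy\oplus\omega=d\theta$. The Lagrangians $L_0,L_1\subset M$ are closed and connected.

\begin{definition}
A \emph{Lagrangian cobordism} $(W;L_0,L_1)$ is a compact connected Lagrangian $W\subset[0,1]\times\R\times M$ with boundary $L_0\sqcup L_1$, which coincides with $[0,1]\times\{0\}\times L_j$ over a neighbourhood of $x=j$, for $j=0,1$. It is \emph{exact} if $\theta|_W$ is exact. It is a \emph{Lagrangian pseudo-isotopy} if it is diffeomorphic to $[0,1]\times L_0$.
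\end{definition}

Biran and Cornea \cite{BC} obtained homological restrictions on such cobordisms by displacing them in the $\R^2$-direction. Tanaka \cite{Ta} showed that exact cobordisms in simply connected cotangent bundles are h-cobordisms. The motivating problem is the following, recorded in \cite{Sua}.

\begin{conjecture}[Biran--Cornea]
Up to Hamiltonian isotopy, the only exact Lagrangian cobordisms are Lagrangian suspensions.
\end{conjecture}

Su\'arez established a smooth version of this statement, and our purpose is to reprove it.

\begin{maintheorem}[Su\'arez \cite{Sua}]
Let $(W;L_0,L_1)$ be an exact, orientable, spin Lagrangian cobordism with $\dim W>5$. Suppose that both inclusions $L_j\hookrightarrow W$ induce isomorphisms on $\pi_1$. Then $W$ is a Lagrangian pseudo-isotopy.
\end{maintheorem}

This is the form stated in the 2014 version of \cite{Sua}. The form recalled later in \cite[\S1]{BS} also assumes that the Maslov class vanishes; we do not assume this.

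We keep the outline of \cite{BC,Sua}. The Morse complex of $(W,L_0)$ over $\Z(\pi_1W)$ is a Floer complex, and a Hamiltonian isotopy removes all its generators. The difficulty is to show that the isotopy preserves Whitehead torsion. Su\'arez does so by bifurcation analysis, using Sullivan's stabilization \cite{Sul} and Lee's gluing theorems \cite{Lee}.

The simplest earlier method known to us is that of Abouzaid and Kragh \cite[\S3]{AK}; it is also used by P\"oder Balkest\r{a}hl \cite{PB} and Kim \cite{Kim}. One chooses a generic isotopy, so that the intersections are finite even at the degenerate times. Near each time one cuts the complexes at the gaps of the action spectrum. One then shows that the graded pieces split into local complexes defined over $\Z$, and reassembles these with a lemma on torsion and filtrations.

We replace these steps by two observations.
\begin{enumerate}
\item By fragmentation, it suffices to treat Hamiltonians supported in one small ball. For all of them at once there is a constant $\hbar>0$ such that strips of energy less than $\hbar$ carry the trivial element of $\pi_1W$.
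\item Let $d$ be the differential of the cone of a continuation map, and let $h$ be a contraction of the cone. Let $\bar d,\bar h$ be the integer matrices obtained by forgetting $\pi_1W$. Then
\[
1+(d-\bar d)\bar h
\]
intertwines $\bar d$ and $d$. If the two Hamiltonians are close compared with $\hbar$, this matrix is unitriangular. So the cone has the torsion of an integer complex, which is zero.
\end{enumerate}
The only Floer complexes that occur are nondegenerate ones, and they are never decomposed.

Several ideas here are borrowed. That strips of low energy give integer matrices, which have no torsion, is the idea of \cite{AK}. Playing an energy threshold against the size of a Hamiltonian goes back to Chekanov \cite{Ch}. Fragmentation is due to Banyaga \cite{Ba}, and the intertwining formula is of the kind familiar from homological perturbation theory \cite{Gu}. We have not found their combination in the literature.

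Section \ref{s:floer} recalls the Floer complex and compares it with the Morse complex. Section \ref{s:simple} contains the algebra, including observation (2). Section \ref{s:main} proves the invariance of torsion and the Main Theorem; the new argument consists of Lemma \ref{l:key} and that section. Section \ref{s:signs} checks the signs in the Morse comparison. The results quoted without proof are the basic construction of exact Floer theory over $\Z$, Floer's description of thin strips in a cotangent bundle, and classical Morse and simple homotopy theory.

\section{The Floer complex with $\Z(\pi_1W)$-coefficients}\label{s:floer}

Let $W$ be an exact, oriented, spin Lagrangian cobordism of dimension $n\ge2$. Extend it by horizontal rays to a Lagrangian $\oW\subset\tM$ without boundary. Put $G=\pi_1W=\pi_1\oW$ and $R=\Z(G)$.

A \emph{based complex} is a $\Z/2$-graded complex of finitely generated free left $R$-modules with a homogeneous basis. Basis elements are specified up to order and up to multiplication by $\pm G$.

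Fix a Morse function $f:W\to[0,1]$ which equals $x$ near $\partial W$ and whose critical values are ordered by index. Fix a Morse--Smale metric $g$ which is a product near $\partial W$. Let $CM(f)$ be the resulting Morse complex over $R$. It computes the homology of the universal cover of $W$ relative to the preimage of $L_0$. The aim of the section is the following statement, whose terms are defined below.

\begin{theorem}\label{t:morse}
There are an admissible Lagrangian $V$ transverse to $\oW$ and a regular datum $(0,J)$ such that:
\begin{enumerate}
\item $CF(V;0,J)=CM(f)$ as based complexes, up to an overall change of parity;
\item some compactly supported Hamiltonian isotopy moves $V$ off $\oW$.
\end{enumerate}
\end{theorem}

\subsection{Setting}

Call $V\subset\tM$ \emph{admissible} if it is a properly embedded, exact, oriented, spin Lagrangian which agrees, outside a compact set, with the translate of $\oW$ by $(0,-\epsilon)$ for some $\epsilon>0$. Write $\theta|_{\oW}=da_W$ and $\theta|_V=da_V$.

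Let $J_M$ and the metric on $M$ be those given by tameness, and give $\tM$ the product metric. Our almost complex structures are tamed by $\tw$ and equal $i\oplus J_M$ outside a compact set, which is fixed in any family. Any two are joined by a path. We call $J$ \emph{$\kappa$-tame} if
\[
\tw(v,Jv)\ge\kappa\,(|v|^2+|Jv|^2)\quad\text{for all }v.
\]
Every compact family is $\kappa$-tame for some $\kappa>0$.

Unless stated otherwise, Hamiltonians $H:[0,1]\times\tM\to\R$ have compact support. We put $\|H\|=\max|H|$, define $X_H$ by $\tw(\cdot,X_H)=dH$, and denote the flow by $\phi_H^t$. A \emph{chord} is an orbit $\gamma:[0,1]\to\tM$ from $\oW$ to $V$. It is either a constant in $\oW\cap V$ or contained in the support of $H$. Its action is
\[
\A(\gamma)=-\int\gamma^*\theta+\int_0^1H_t(\gamma(t))\,dt+a_V(\gamma(1))-a_W(\gamma(0)).
\]
We call $H$ \emph{nondegenerate} if $(\phi^1_H)^{-1}V$ is transverse to $\oW$. There are then finitely many chords, graded mod $2$ by intersection sign.

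Consider data $(H_{s,t},J_{s,t})$ which are independent of $s$ for $s\ll0$ and for $s\gg0$. A \emph{strip} is a solution $u:\R\times[0,1]\to\tM$ of
\begin{equation}\label{e:floer}
\partial_su+J_{s,t}(\partial_tu-X_{H_{s,t}})=0,\qquad u(s,0)\in\oW,\quad u(s,1)\in V,
\end{equation}
which converges to chords $\gamma_\pm$ as $s\to\pm\infty$. By Stokes' formula,
\begin{equation}\label{e:energy}
0\le E(u):=\iint\tw(\partial_su,J\partial_su)\,ds\,dt=\A(\gamma_-)-\A(\gamma_+)+\iint(\partial_sH)(u)\,ds\,dt .
\end{equation}

Choose a lift of each initial point $\gamma(0)$ to the universal cover of $\oW$. The lift of $u(\cdot,0)$ starting at the chosen lift of $\gamma_-(0)$ ends at $g(u)$ times the chosen lift of $\gamma_+(0)$. We call $g(u)\in G$ the \emph{weight} of $u$. In all counts below, a rigid strip contributes $\pm g(u)\gamma_+$ to the image of $\gamma_-$.

Suppose that the bases of two free $R$-modules carry real-valued actions. A linear map between them has \emph{shift $\le a$} if $\A(\gamma')\le\A(\gamma)+a$ whenever $\gamma'$ occurs in the image of $\gamma$. Such bounds add under composition.

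\subsection{Differential and continuation maps}

We use the following standard facts. See \cite{Fl1} and \cite[\S8]{Se} for the analysis, \cite[\S8.1]{FOOO} for the signs, and \cite[\S4]{BC} for cylindrical ends.

\begin{proposition}\label{p:package}
Let $V$ be admissible and transverse to $\oW$.
\begin{enumerate}
\item If $H$ is nondegenerate, then for generic $J=(J_t)$ all strips are regular, and we call $(H,J)$ a \emph{regular datum}. Counting strips that are rigid modulo translation makes the free $R$-module on the chords a based complex $CF(V;H,J)$.

\item Let $(H^\pm,J^\pm)$ be regular data with complexes $(C^\pm,d^\pm)$. Suppose that $H^\pm$ are supported in an open set $B$ and that $\|H^+-H^-\|<\delta$. Take the monotone linear interpolation from $H^-$ to $H^+$ and any path from $J^-$ to $J^+$. After an arbitrarily small perturbation, keeping the Hamiltonians supported in $B$, the count of rigid strips is a chain map $\Phi:C^-\to C^+$. There are a chain map $\Psi:C^+\to C^-$ and homotopies $k^\pm$ with
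\[
\Psi\Phi-1=d^-k^-+k^-d^-,\qquad \Phi\Psi-1=d^+k^++k^+d^+ .
\]
The last term of \eqref{e:energy} is at most $\delta$ for the strips defining $\Phi$ and $\Psi$, and at most $2\delta$ for those defining $k^\pm$. Hence $\Phi,\Psi$ have shift $\le\delta$, and $k^\pm$ have shift $\le2\delta$.

\item The substitution $u\mapsto(\phi_H^t)^{-1}u$, which does not change $u(\cdot,0)$, gives an equality of based complexes
\[
CF(V;H,J)=CF\big((\phi_H^1)^{-1}V;0,J'\big),\qquad J'_t=(\phi^t_H)^*J_t.
\]
\end{enumerate}
\end{proposition}

The usual proofs apply in our setting for the following reasons. Exactness excludes bubbling. Outside a compact set, strips are $(i\oplus J_M)$-holomorphic and the two Lagrangians are cylindrical and at least $\epsilon$ apart. So the energy bound and monotonicity \cite[4.3.1, 4.7.2]{Si} confine the strips to a compact set. Weights are locally constant and multiply under gluing, so the identities over $\Z$ hold over $R$. Finally, the only strips which the perturbations in (2) cannot reach are the constants at points of $\oW\cap V$ outside $B$, and these are regular.

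\subsection{An energy threshold}

The next lemma is the usual monotonicity estimate \cite{Si}. We include its proof because $J$ depends on $(s,t)$ and we need a uniform constant.

\begin{lemma}\label{l:hbar}
Let $A\subset\tM$ be closed, let $P$ be a compact set disjoint from $A$, and let $\kappa>0$. There is $\hbar>0$ with the following property. If $A$ contains $V$ and the supports of all $H_{s,t}$, and all $J_{s,t}$ are $\kappa$-tame, then every strip which meets $P$ has energy at least $\hbar$.
\end{lemma}

\begin{proof}
Cover $P$ by finitely many Darboux charts which miss $A$, and in which $\oW$ is either empty or $\R^n=\{\eta=0\}\subset\C^n=\{\xi+i\eta\}$. There are $r,c>0$, depending only on the charts and on $\kappa$, as follows. Each point of $P$ is the centre of a closed Euclidean $r$-ball in one of the charts, and in this ball every strip satisfies $u^*\tw\ge c\,|du|^2\,ds\wedge dt$.

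Let $u$ pass through $p\in P$. The chords lie in $A$, so the preimage of the ball at $p$ is compact; it also misses $\R\times\{1\}$. For $0<\rho\le r$ let $a(\rho)$ be the integral of $u^*\tw$ over $\{|u-p|\le\rho\}$. It is positive, because $u$ leaves the ball. Let $\ell(\rho)$ be the length of $u$ along $\{|u-p|=\rho\}$.

For almost every $\rho$, this level curve consists of loops and of arcs whose ends map to $\R^n$. The integral of $\sum\eta_j\,d\xi_j$ over such a loop or arc is bounded by its squared length, and this form vanishes on $\R^n$. So Stokes' formula gives $a\le\ell^2$. The coarea formula gives $a'\ge c\,\ell$ almost everywhere. Thus the increasing function $\sqrt a$ has derivative at least $c/2$ almost everywhere, and $E(u)\ge a(r)\ge c^2r^2/4$.
\end{proof}

\subsection{Proof of Theorem \ref{t:morse}}

For a Riemannian manifold $(Q,g)$, let $J_g$ be the almost complex structure on $T^*Q$ defined by the metric and its Levi-Civita connection. Let $\pr:T^*Q\to Q$ be the projection.

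\begin{theorem}[Floer {\cite[Theorem 2]{Fl2}}]\label{t:floer}
Let $f$ be a Morse function on a closed Riemannian manifold $Q$, and let $\psi_t$ be the Hamiltonian flow of $-\epsilon f\circ\pr$. Put $H=0$ and $J_t=(\psi_t)_*J_g$. For small $\epsilon>0$, the strips with boundary on $(Q,\psi_1Q)$ are exactly the maps $u(s,t)=\psi_t(\gamma(s))$ with $\dot\gamma=-\epsilon\nabla f(\gamma)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:morse}]
Choose a Weinstein neighbourhood of $\oW$ which, near the ends, is the product of $T^*\R=\R^2$ with Weinstein neighbourhoods of the $L_j$. Let $N$ be a small closed disc bundle over $W$ in it. Then $N$ lies in the slab $\{0\le x\le1\}$, and its frontier in the slab is the sphere bundle $P$.

Choose a function $F$ on $\tM$ which equals $f\circ\pr$ near $N$, with $F-x$ compactly supported in the open slab. Choose $J^\circ$ which equals $J_g$ near $N$ and makes $z=x+iy$ holomorphic outside the open slab. Let $\psi_t$ be the flow of $-\epsilon F$, and put
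\[
V=\psi_1(\oW),\qquad J_t=(\psi_t)_*J^\circ .
\]
Outside the slab, and outside a compact set, $\psi_t$ is the translation by $(0,-\epsilon t)$. So $V$ is admissible, with the orientation and spin structure of $\oW$. For small $\epsilon$ it meets $\oW$ transversely in the critical points of $f$. There the action is $\epsilon f$ plus a constant, so all strips have energy at most $\epsilon$.

(1) Strips stay in the slab. Indeed, suppose that $x\circ u$ has a negative minimum. Near a minimum point, $z\circ u$ is holomorphic and has constant imaginary part along the boundary. By Schwarz reflection and the open mapping theorem it is locally constant. The set of minimum points is then open and closed, which contradicts the limits of $u$. The case $x>1$ is the same.

Apply Lemma \ref{l:hbar} with $A$ the complement of a small open neighbourhood of $P$. Its constant does not depend on the small number $\epsilon$. For $\epsilon<\hbar$ the strips miss $P$, so they lie in $N$.

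Regard $N$ as part of the cotangent bundle of the double of $W$, and extend $f$ and $g$ to the double. By Theorem \ref{t:floer}, the strips correspond bijectively to the gradient lines in $W$ between critical points. Since $u(s,0)=\gamma(s)$, the weights agree. Regularity, indices and signs are compared in Proposition \ref{p:signs}. This proves (1).

(2) Take $c$ with $|y|<c$ on $\oW\cup V$. Choose a compactly supported function $b:\R\to\R$ with
\[
b=-2c\ \text{ on }[0,1],\qquad b<\epsilon,\qquad \textstyle\int b=0 .
\]
The Hamiltonian $\int_{-\infty}^xb$ generates the shear $y\mapsto y+t\,b(x)$. At time one, the image of $V$ lies in $\{y<-c\}$ over $[0,1]$ and in $\{y<0\}$ elsewhere, so it misses $\oW$. The Hamiltonian vanishes for large $|x|$. Cutting it off away from the trace of $V$ therefore makes it compactly supported.
\end{proof}

\section{Simple homotopy type}\label{s:simple}

\subsection{The Whitehead torsion}

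Recall that $\Wh(G)=K_1(R)/\pm G$. Unitriangular matrices have class zero in $\Wh(G)$. So do the matrices in $GL_m(\Z)$, by the Euclidean algorithm. Our complexes are only $\Z/2$-graded, so we check that the usual definition of torsion \cite[\S15]{Co} still applies.

Let $C=C_0\oplus C_1$ be a based complex with a contraction, that is, an odd map $h$ with $dh+hd=1$. Replacing $h$ by $hdh$, we may assume that $h^2=0$. Then $(d+h)^2=1$, and we set
\[
\tau(C)=[\,d+h:C_1\to C_0\,]\in\Wh(G).
\]
Torsion is additive under direct sums and changes sign under a change of parity.

\begin{lemma}\label{l:torsion}
\begin{enumerate}
\item $\tau(C)$ does not depend on $h$.
\item If $w:C\to C'$ is an isomorphism of contractible based complexes, then $\tau(C')-\tau(C)=[w|_{C_0}]-[w|_{C_1}]$.
\item If $\Phi:C\to C'$ is a chain map of contractible based complexes, then $\tau(\Cone\Phi)=\tau(C')-\tau(C)$.
\end{enumerate}
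\end{lemma}

\begin{proof}
(1) Let $h'$ be another contraction of square zero, and put $v=h'd+dh$. Then $vd=dv=d$ and $vh=h'v$, so $v(d+h)=(d+h')v$. The map $v$ is the identity on the direct summand $\ker d$ and on $C/\ker d$. Hence it is invertible and has class zero on both $C_0$ and $C_1$.

(2) Use the contraction $whw^{-1}$ of $C'$.

(3) The cone is $C\oplus C'$, with the parity of $C$ reversed and with differential $\left(\begin{smallmatrix}-d&0\\ \Phi&d'\end{smallmatrix}\right)$. The unitriangular matrix $\left(\begin{smallmatrix}1&0\\ \Phi h&1\end{smallmatrix}\right)$ is an isomorphism from it to the cone of the zero map. Apply (2).
\end{proof}

\subsection{A vanishing criterion}

For a matrix $m$ over $R$, let $\bar m$ be the integer matrix obtained by replacing every element of $G$ by $1$. We regard $\bar m$ again as a matrix over $R$. This operation respects sums and products, and it does not increase shifts.

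\begin{lemma}\label{l:key}
Let $(D,d)$ be a based complex with an action function on its basis. Suppose that $D$ has a contraction $h$ of shift $\le a$, and that $d-\bar d$ has shift $\le b$, where $a+b<0$. Then $\tau(D,d)=0$.
\end{lemma}

\begin{proof}
We have $\bar d^{\,2}=0$ and $\bar d\bar h+\bar h\bar d=1$. Put
\[
w=d\bar h+\bar h\bar d=1+(d-\bar d)\bar h .
\]
The first expression gives $dw=d\bar h\bar d=w\bar d$. By the second, $w-1$ strictly lowers the action, so $w$ is unitriangular when the basis is ordered by action. Thus $\tau(D,d)=\tau(D,\bar d)$ by Lemma \ref{l:torsion}(2). Computed with the contraction $\bar h\bar d\bar h$, the right side is the class of a matrix in $GL_m(\Z)$.
\end{proof}

\subsection{The s-cobordism theorem}

For a $\Z$-graded complex we may take $h$ of degree one, so $\tau$ is the classical torsion. We use it through the following result.

\begin{theorem}[{\cite[\S\S9--10]{Mi}, \cite{Ke}}]\label{t:s}
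If $(W;L_0,L_1)$ is an h-cobordism, then its Whitehead torsion $\tau(W,L_0)$ is $\tau(CM(f))$. If this vanishes and $\dim W>5$, then $W$ is diffeomorphic to $[0,1]\times L_0$.
\end{theorem}

\section{Whitehead torsion and the Floer complex}\label{s:main}

\subsection{Main result of the section}

\begin{theorem}\label{t:vanish}
Let $V$ be admissible and transverse to $\oW$. Suppose that a compactly supported Hamiltonian isotopy moves $V$ off $\oW$. Then, for every regular datum $(0,J)$, the complex $CF(V;0,J)$ is contractible and has zero torsion.
\end{theorem}

Call an open set $B\subset\tM$ \emph{small} if its closure $\cl B$ is compact and $\oW\cap\cl B$ lies in a simply connected open subset of $\oW$. The small sets cover $\tM$.

We shall twice use the following remark. If $V$ is transverse to $\oW$, then nondegenerate Hamiltonians are $C^\infty$-dense among those supported in $B$. Indeed, transversality already holds outside the support, and inside $B$ it follows from Sard's theorem.

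\subsection{Hamiltonians with small support}

\begin{proposition}\label{p:local}
Let $V$ be admissible and transverse to $\oW$. Let $(H^0,J^0)$ and $(H^1,J^1)$ be regular data whose Hamiltonians are supported in the same small set $B$. If one of the complexes $CF(V;H^j,J^j)$ is contractible, then so is the other, and they have the same torsion.
\end{proposition}

\begin{proof}
Contractibility is transferred by Proposition \ref{p:package}(2), which also shows that all the Floer complexes below are contractible.

\smallskip
\emph{Step 1: strips of low energy have weight $1$.}
Put $A=V\cup\cl B$. The set $\oW\cap A$ is the union of a finite set and a compact subset of a simply connected open set $O\subset\oW$. So it has a compact neighbourhood $U\subset\oW$ which is the disjoint union of a compact subset of $O$ and finitely many discs. The universal covering of $\oW$ has a continuous section over $U$.

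Every chord of a Hamiltonian supported in $B$ starts in $\oW\cap A$. Use the section to lift all these initial points. Then a strip with $u(\R\times\{0\})\subset U$ has weight $1$. Any other strip meets the frontier $P$ of $U$ in $\oW$, which is compact and disjoint from $A$.

Join $J^0$ to $J^1$ by a path, and choose $\kappa$ so that the path is $2\kappa$-tame. Lemma \ref{l:hbar} gives one constant $\hbar>0$ such that
\begin{equation}\label{e:weight}
g(u)\ne1\quad\Longrightarrow\quad E(u)\ge\hbar
\end{equation}
for all $\kappa$-tame data with Hamiltonians supported in $B$. Put $\delta=\hbar/7$.

\smallskip
\emph{Step 2: subdivision.}
Subdivide the segment from $H^0$ to $H^1$ and the path from $J^0$ to $J^1$. Perturb the intermediate data slightly to make them regular, keeping the supports in $B$. It then suffices to compare two consecutive data $(H^\pm,J^\pm)$, and we may assume that $\|H^+-H^-\|<\delta$. We may also assume that the structures used to define $d^\pm$ and $\Phi$ in Proposition \ref{p:package}(2) are $\kappa$-tame.

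\smallskip
\emph{Step 3: the cone has zero torsion.}
On $D=\Cone\Phi=C^-\oplus C^+$, consider
\[
d=\begin{pmatrix}-d^-&0\\ \Phi&d^+\end{pmatrix},\qquad
T=\begin{pmatrix}k^-&\Psi\\ 0&-k^+\end{pmatrix},\qquad
\nu=\begin{pmatrix}0&0\\ \Phi k^--k^+\Phi&0\end{pmatrix}.
\]
Multiplying out gives $dT+Td=1+\nu$. Hence $\nu$ commutes with $d$. Since $\nu^2=0$, the map $h=T(1-\nu)$ is a contraction of $D$. The shifts of $T$ and $\nu$ are at most $2\delta$ and $3\delta$, so $h$ has shift $\le5\delta$.

Only strips of weight different from $1$ contribute to $d-\bar d$. By \eqref{e:weight} and \eqref{e:energy}, the map $d-\bar d$ has shift $\le\delta-\hbar=-6\delta$. Lemma \ref{l:key} gives $\tau(D)=0$. So $\tau(C^-)=\tau(C^+)$ by Lemma \ref{l:torsion}(3).
\end{proof}

\subsection{Fragmentation}

\begin{lemma}[Banyaga \cite{Ba}]\label{l:frag}
The time-one map of a compactly supported Hamiltonian is a finite product of time-one maps of Hamiltonians supported in small sets.
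\end{lemma}

\begin{proof}
Take functions $\chi_1,\dots,\chi_m$ with sum $1$ on the support of $H$, each compactly supported in a small set $B_j$. By cutting the time interval into short pieces, we may assume that $H$ is as $C^1$-small as we wish. Let $\varphi_j^t$ be the flow of $(\chi_1+\dots+\chi_j)H$, with $\varphi^t_0=\mathrm{id}$. The isotopy $(\varphi_{j-1}^t)^{-1}\varphi_j^t$ is generated by $(\chi_jH_t)\circ\varphi^t_{j-1}$. This function is supported in $B_j$, because $\varphi_{j-1}^t$ is close to the identity. The product of these isotopies is $\phi_H^t$.
\end{proof}

\subsection{Proof of Theorem \ref{t:vanish} and of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{t:vanish}]
Apply Lemma \ref{l:frag} to the inverse of the displacing map. We obtain Hamiltonians $H_1,\dots,H_m$, supported in small sets $B_1,\dots,B_m$, such that the sequence
\[
V_0=V,\qquad V_j=(\phi^1_{H_j})^{-1}V_{j-1}
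\]
ends with $V_m\cap\oW=\emptyset$. Perturb $H_1,\dots,H_m$ in turn, within their small sets, so that each $V_j$ is transverse to $\oW$. If the perturbations are small, $V_m$ still misses $\oW$.

Put $J^{(0)}=J$. Given a regular datum $(0,J^{(j-1)})$ for $V_{j-1}$, choose $J'$ so that $(H_j,J')$ is regular for $V_{j-1}$. Proposition \ref{p:package}(3) gives a regular datum $(0,J^{(j)})$ for $V_j$ with
\[
CF(V_{j-1};H_j,J')=CF(V_j;0,J^{(j)}).
\]
By Proposition \ref{p:local}, if this complex is contractible with zero torsion, then so is $CF(V_{j-1};0,J^{(j-1)})$. The complex of $V_m$ is zero, and we conclude by descending induction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorems \ref{t:morse} and \ref{t:vanish}, $CM(f)$ is contractible and $\tau(CM(f))=0$. The inclusion $L_0\hookrightarrow W$ is an isomorphism on $\pi_1$ and, since $CM(f)$ is acyclic, on the homology of universal covers. By Whitehead's theorem it is a homotopy equivalence.

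The symplectic rotation $(x,y)\mapsto(1-x,-y)$ exchanges the two ends, so the same holds for $L_1$. Thus $W$ is an h-cobordism with zero torsion, and Theorem \ref{t:s} applies.
\end{proof}

\section{Orientations and signs}\label{s:signs}

It remains to finish the comparison in Theorem \ref{t:morse}(1). The result is well known; we derive it from the uniqueness of coherent orientations, as in \cite{FH}.

We need the following properties of the Floer signs (\cite[\S8.1]{FOOO}, \cite[\S\S11--12]{Se}). Fix orientation data at the generators. Spin structures on the two boundary conditions then orient the determinant line of every linear Cauchy--Riemann operator on the strip with the given asymptotics. These orientations vary continuously and are compatible with linear gluing. The sign of a strip that is rigid modulo translation compares this orientation with $\partial_su$. The Morse signs arise in the same way from the linearized gradient equation \cite[Appendix B]{Sc}.

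\begin{proposition}\label{p:signs}
For small $\epsilon$, each strip $u(s,t)=\psi_t(\gamma(s))$ in the proof of Theorem \ref{t:morse} is regular and has the same index as $\gamma$. After changing the signs of some generators, every rigid strip has the same sign as its gradient line.
\end{proposition}

\begin{proof}
Applying $\psi_t^{-1}$ turns $u$ into the $t$-independent solution $\gamma(s)$ for the data $(\epsilon f\circ\pr,J_g)$, with both boundaries on the zero section.

At each critical point fix an oriented orthonormal frame of $TW$ and a lift of it to the spin structure. Let $\gamma$ run from $p$ to $q$. Since $\mathrm{Spin}(n)$ is connected, there is a frame along $\gamma$ whose spin lift joins the chosen lifts. We may let it turn as slowly as we like. In this frame both boundary conditions are $\R^n\subset\C^n$ with the trivial spin structure, and the linearized operator is
\[
D_S=\partial_s+i\partial_t+S(s).
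\]
Here $S(s)$ is real linear, preserves $\R^n$ and $i\R^n$, and has norm less than $1$. Its limits $S_p,S_q$ depend only on the critical points. The operator $\partial_s+S(s)|_{\R^n}$ is the linearized gradient equation.

For any such path $S$, the operator $D_S$ preserves the splitting of sections into two summands: the real $t$-independent sections, and those whose real part has mean zero in $t$. On the second summand $i\partial_t$ is self-adjoint with spectrum in $\pi\Z\setminus\{0\}$, so $D_S$ is invertible there. Thus $D_S$ has the same kernel and cokernel as $\partial_s+S|_{\R^n}$. This gives the equality of indices and, by the Morse--Smale condition, regularity. It also identifies the determinant lines, compatibly with gluing, because gluing respects the splitting.

For any two critical points $p,q$, the set of all such paths from $S_p$ to $S_q$ is convex and nonempty. On it the Floer and Morse orientations therefore differ by a constant sign $c(p,q)$. Gluing gives $c(p,q)c(q,r)=c(p,r)$. Fix a critical point $o$. Then $c(p,q)=c(p,o)c(q,o)$, so multiplying each generator $p$ by $c(p,o)$ makes all the signs agree.
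\end{proof}

\end{document}
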